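# A gauge-invariant radial fall

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether the mass of a body hastens its own fall is one of the oldest questions in gravitation. For a small mass $m$ dropped into a black hole of mass $M$, numerical work finds an inward self-force, but this sign belongs to a choice of gauge. In the first part of this letter, we describe the fall through the tidal field at the body as a function of its proper time. This defines a gauge-invariant self-acceleration $\mathcal A$, for which we give an exact multipole formula valid for any radial orbit. In the second part, we compute $\mathcal A$ in closed form for large specific energy $E$, at every radius down to and including the horizon:
$$\mathcal A=\frac{m}{r^2}\Big(2E^3-3E+\frac{3049}{210}\frac{EM}{r}\Big)+O\Big(\frac{\ln E}{E}\Big).$$
The invariant effect is outward, although the radiative part of the Regge-Wheeler force remains inward. Far from the hole, the effect changes sign when the speed reaches $c/\sqrt3$, the critical value of Droste and Hilbert.

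## I. The meaning of falling faster

In Newtonian mechanics, a heavier stone falls more slowly when its position is referred to the centre of mass, and faster when it is referred to the Earth. Spallicci and Ritter [1] use this example to show that the dependence of the self-force on coordinates is older than relativity.

The stone, however, needs no external origin. It is stretched by a tidal field $2M/R^3$, from which the distance $R$ can be read. With a clock, it finds $\ddot R=-(M+m)/R^2$. In this operational sense, heavier bodies fall faster, by $m/R^2$.

Tidal field and proper time both keep their meaning in general relativity. We ask what becomes of the term $-m/R^2$ at high speed and near a horizon. We set $G=c=1$, use the signature $(-,+,+,+)$, and work to first order in $m$ unless otherwise stated.

## II. Coordinate effects and their removal

Droste and Hilbert found that the coordinate acceleration of a distant test body turns outward above the speed $1/\sqrt3$. The ensuing debate on repulsion is reviewed in [2,3]. The effect disappears when proper time is used. In the metric
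$$ds^2=-f\,dv^2+2\,dv\,dr+r^2d\Omega^2,\qquad f=1-2M/r,$$
every radial geodesic obeys $\ddot r=-M/r^2$. For infall, $\dot r=-p$ with $p=(E^2-f)^{1/2}$.

The self-force brings the ambiguity back. Let $u$ be the four-velocity and $n$ the outward radial unit vector orthogonal to it, so that $\nabla_nr=E$. The body follows a geodesic of $g+h^R$, where $h^R$ is the regular field of Detweiler and Whiting (DW) [4,5]. Its acceleration in the background is $a\,n$, with
$$a=-\dot h^R_{un}+\tfrac12\nabla_nh^R_{uu}.\tag{1}$$
A smooth gauge transformation that displaces the worldline by $\xi(\tau)n$ adds $\ddot\xi-2M\xi/r^3$ to $a$ [6]. Any function of $\tau$ can be produced in this way. Smoothness of the transformation therefore does not preserve the sign of $a$.

To remove the ambiguity, consider the two-surface $\Sigma$ swept by the half-axis $\theta=0$ along which the body falls. Being fixed by the rotations about the axis, $\Sigma$ is totally geodesic in $g+h^R$. Its Gaussian curvature $\mathcal K$ is thus the longitudinal tidal field. We define the tidal radius $R$ and the invariant self-acceleration $\mathcal A$ by
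$$R=\Big(\frac{2M}{\mathcal K}\Big)^{1/3},\qquad \ddot R=-\frac{M}{R^2}+\mathcal A,\tag{2}$$
where the proper time is that of $g+h^R$.

Let $T_{ab}$ be the trace-free part of $\nabla_a\nabla_bR$ on $\Sigma$, and $S=\frac12\Box R-M/R^2$. Then
$$\mathcal A=T_{uu}-S,\qquad \nabla^aT_{ab}=\nabla_bS,\tag{3}$$
where the second relation follows by commuting derivatives and using $\mathcal K=2M/R^3$. In the background, $R=r$ and $T_{ab}=S=0$. Hence $T_{ab}$, $S$ and $\mathcal A$ are gauge invariant. They are also insensitive to $O(m)$ changes of the initial position, the initial velocity or the mass $M$.

In a given gauge, put $R=r+\rho$ and rescale the proper time by $1-h^R_{uu}/2$. This gives
$$\mathcal A=\underbrace{Ea+\tfrac12\dot r\,\dot h^R_{uu}-\frac{M}{r^2}h^R_{uu}}_{\Xi}+\ddot\rho-\frac{2M}{r^3}\rho,\qquad \rho=-\frac{r^4}{6M}\,\delta\mathcal K .\tag{4}$$
The self-force is thus one of three contributions. The other two are the changes in the rate of the clock and in the tidal field.

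## III. Impact of the self-force on the invariant trajectory

After the first attempt by Lousto [7], Barack and Lousto [8] computed the self-force numerically in the Regge-Wheeler (RW) gauge. They found it inward, and warned that the result is tied to the gauge. Spallicci, Ritter and collaborators [1,9] integrated the perturbed trajectory and found a larger maximal coordinate velocity, reached earlier. Recently, Bini and Di Russo [10] treated the emitted radiation and the radiation-reacted orbit analytically, in post-Newtonian expansions that stop short of the strong field.

Tidal eigenvalues were introduced as self-force invariants for circular orbits [11], and we borrow that idea. Galley and Porto [12] organised the self-force at large Lorentz factor. Analytic results for plunges near an extremal horizon exist for a scalar charge [13]. We know of no earlier closed form for the gravitational back-action on a fall that reaches the horizon.

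Our first result is exact. Let $h^\ell_{ab}$ and $K^\ell$ be the coefficients of $P_\ell(\cos\theta)$ in the retarded RW perturbation $h_{ab}dx^adx^b+r^2Kd\Omega^2$. For any radial geodesic, bound or unbound,
$$\mathcal A=-\frac1{24M}\,{\rm f.p.}\sum_{\ell\ge2}(\ell-1)\ell(\ell+1)(\ell+2)\,\big(h^\ell_{uu}-K^\ell\big).\tag{5}$$
The sum is taken on the axis at proper distance $z$ from the body. The finite part, f.p., is the mean of the constant terms of its expansions for $z\to0^\pm$. The monopole and dipole, which require separate gauge choices in [1,8], are absent. The derivation is in Appendix A.

Our main result concerns a body arriving from infinity with $E\gg1$ and no incoming radiation. At any fixed $r\ge2M$,
$$\boxed{\ \mathcal A=\frac{m}{r^2}\left[2E^3-3E+\frac{3049}{210}\,\frac{EM}{r}+O\Big(\frac{\ln E}{E}\Big)\right].\ }\tag{6}$$
No expansion in $M/r$ is made, and the limit $m\to0$ is taken before $E\to\infty$. For the same orbit, the regularised modes $\ell\ge2$ of the RW self-acceleration add up to
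$$a_{\ell\ge2}=-\frac{m}{r^2}\,\big[E+O(\ln E)\big].\tag{7}$$
The inward sign seen numerically thus holds analytically at high energy for the radiative modes. The invariant effect has the opposite sign and is larger than their contribution $Ea_{\ell\ge2}$ by a factor $2E$. Both formulae are derived in Sec. IV.

The reversal can be located by an independent weak-field argument, valid for all $E>1$. Let $p_\infty=(E^2-1)^{1/2}$ and expand, in harmonic coordinates, about two straight worldlines meeting at $\tau=0$.

In the rest frame of $m$, the mass $M$ is at distance $d=p_\infty|\tau_M|$. Its geodesic equation reads
$$\frac{{\rm d}^2d}{{\rm d}\tau_M^2}=-\frac m{d^2},\qquad \frac{{\rm d}^2t}{{\rm d}\tau_M^2}=\frac{2mEp_\infty}{d^2}.$$
Projecting on the unit normal $(-p_\infty,E)$, we find an acceleration $mE(2E^2-3)/d^2$ away from $m$. The resulting displacement is $-mE(2E^2-3)p_\infty^{-2}\ln|\tau_M|$, the known logarithmic drift [14]. The retarded value of $\tau_M$ is a fixed multiple of $\tau$, so the same logarithm enters $R(\tau)$.

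The other $mM$ terms of $\mathcal K$ contain no length scale. Indeed, the DW field is finite at the body, and the retarded integral of the nonlinear source converges, since that source decays as the inverse fourth power of the distance. These terms are therefore proportional to $mM/\tau^4$, and shift $R$ by a constant. At first post-Minkowskian order, we obtain
$$\ddot R=-\frac{M+mE\,(3-2E^2)}{R^2}.\tag{8}$$
This reproduces the first two terms of Eq. (6).

The correction changes sign at $E^2=3/2$, that is, at the speed $1/\sqrt3$. The critical speed of Droste and Hilbert is a coordinate effect for a test body, but an invariant threshold for its back-action.

An isolated body has no regular tidal field, so there is no $m^2$ term in $\mathcal K$, and Eq. (8) holds for any mass ratio. When $mE(2E^2-3)>M$, the invariant speed of approach $|\dot R|$ decreases at large distances.

For a slow fall, including release from rest, we use the first post-Newtonian tidal field and equation of motion, Eqs. (2.2b), (2.5) and (2.6) of [15]. With $r_H$ the harmonic separation, $U=dr_H/dt$ and $\nu=m/M$, they give $R=r_H+M+5m/6$ and
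$$\frac{dU}{dt}=-\frac{M+m}{r_H^2}\Big[1-\Big(3-\frac72\nu\Big)U^2-\frac{4M+6m}{r_H}\Big].$$
Changing to proper time through $d\tau/dt=1-M/r_H-(1-2\nu)U^2/2$, we find
$$\mathcal A=-\frac{m}{R^2}\Big[1-\frac32\dot R^2-\frac{13}{3}\frac MR+\dots\Big].\tag{9}$$
The velocity term agrees with Eq. (8). In the early part of the falls studied in [1], the invariant effect is thus inward, and both relativistic corrections weaken it.

## IV. The high-energy method

A fast body almost keeps pace with its own ingoing field. The whole fall from $r\ll E^2M$ occupies a short interval of $v$, so that the Green function is needed in detail only near one light ray. Quasi-local expansions of the tail have been used before [16]. Here they reach the horizon because the small parameter is $E^{-2}$.

*Variables.* We define
$$x=\frac1r,\qquad P=x^2f,\qquad b=\frac{E+p}2,\qquad \beta=2bx,\qquad D=\partial_v+\frac f2\partial_r=\partial_v-\frac P2\partial_x .$$
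Then $E=b+f/4b$, $p=b-f/4b$, $u=D/2b-b\,\partial_r$ and $n=D/2b+b\,\partial_r$. The frame is parallel transported in $z$, which gives $\dot b=\partial_zb=Mx^2/2$.

In the RW gauge, $h_{ab}$ is trace-free. With $W=h(D,D)$ and $Y=h(\partial_r,\partial_r)$, we have $h_{uu}=W/4b^2+b^2Y$ and $h_{un}=W/4b^2-b^2Y$. Substitution in Eq. (4) gives
$$\Xi=-\frac{\partial_vW}{8b^2}+\frac12\partial_rW+\frac{b^2}2\partial_vY+\frac f4(D+2Mx^2)Y.\tag{10}$$
Off the worldline, the field equations of Appendix A imply
$$(D+2Mx^2)Y=\partial_rK,\qquad (D+Mx^2)\partial_rK=\partial_r^2W=\delta\mathcal K.\tag{11}$$

*Regularisation.* On $\Sigma$, the DW singular field is ${\rm sgn}(z)$ times a Laurent series in $z$ [5], and so are its derivatives. It therefore cancels in the mean of the expansions ahead of the body ($z<0$, superscript $-$) and behind it ($z>0$, superscript $+$). Since $T_{ab}$ and $S$ are invariant, each side may be evaluated in the RW gauge. We may thus use $h^R=\frac12(h^-+h^+)$ in Eq. (4).

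We set the modes $\ell=0,1$ to zero ahead of the body and give them the same jump conditions as the other modes. This leaves $\mathcal A$ unchanged (Appendix A).

The functions $W$ and $Y$ obey scalar wave equations with a point source, Eq. (A2). Their retarded solutions have the Hadamard form [5]: a direct wave $h_0$, plus the integral of a tail kernel $k$ over the past worldline. Hence
$$h^R=\tfrac12(h_0^-+h_0^+)+\tfrac12\int_{\tau_-}^{\tau_+}k\,d\bar\tau+h_t,\qquad h_t=h^--h_0^-.\tag{12}$$
Here $\tau_\pm=\tau\mp z+O(z^3)$ are the emission times of the outgoing and ingoing rays through the field point.

Let bars denote values at the source point, and put $\zeta=x-\bar x$ and $\Delta=v-\bar v$. Ahead of the body, Appendix B gives
$$W_0=\frac{m\bar\beta^3}{x\zeta},\qquad Y_0=\frac{4mx^3}{\bar\beta\zeta},\qquad W_t=\frac m{2x}\int_{-\infty}^v\bar\beta^3\,V_{\ell\ge2}\,d\bar v,\tag{13}$$
where $\bar v=v$ in the direct waves. The full tail kernels, per unit $\bar v$, are $m\bar\beta^3V/2x$ for $W$ and $2mx^3\tilde V/\bar\beta$ for $Y$, where $\tilde V$ is $V$ with its two points exchanged. For small delay,
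$$V=V_0+\tfrac12V_1\Delta+O(\Delta^2),\qquad V_0=4-10M\bar x-6Mx,\qquad \partial_x^2V_1=cM-\tfrac{327}{35}M^2\zeta .\tag{14}$$
The pure number $c$ will drop out. Restricting to $\ell\ge2$ removes the $4$ from $V_0$ and changes $c$.

For the remainder we take as given two standard properties of the retarded Green function of the hole. First, $V$ remains regular when the source point recedes to past null infinity, $\bar x\to0$, as a smooth function for small $\Delta$ and as a distribution in $\Delta$ beyond. Second, its $\ell\ge2$ part and the derivatives of that part at the field point decay integrably at late times, in accordance with Price's law [17].

We now evaluate the three terms of Eq. (12).

*The direct waves.* Equation (13) amounts to $h_{uu}=(2m/\lambda)\cosh\Theta$ and $h_{un}=(2m/\lambda)\sinh\Theta$, with
$$\lambda=\frac{\zeta}{x\bar\beta}=-z+O(z^3),\qquad \Theta=2\ln\frac{\bar b\,r}{b\,\bar r}=2(E+p)xz+O(z^2).$$
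Here $\lambda$ is the affine length of the ray. It is intrinsic to $\Sigma$, so its $z^3$ coefficient is a multiple of $\mathcal K$.

The wave behind the body follows by time reversal ($p\to-p$, $h_{un}\to-h_{un}$) and an overall change of sign. The mean of the two waves is
$$h_{uu}=-8mEp\,x^2z+O(z^2),\qquad h_{un}=-4mEx+O(z).$$
Since $\dot x=px^2$, this gives $a=\Xi=0$.

The direct part of the curvature is $\partial_r^2W_0=2m/\lambda^3$, and likewise behind the body. By dimensional analysis and reflection in $z$, the constant term of $\lambda^{-3}$ is a combination of $\dot{\mathcal K}$ and ${\rm sgn}(z)\nabla_n\mathcal K$. Its mean gives $\rho\propto m\dot r$, which solves $\ddot\rho=2M\rho/r^3$. The direct waves therefore do not contribute to $\mathcal A$.

*The jump of the tail.* At coincidence, each of the two kernels contributes $\frac12mx^2(4-16Mx)$ to $h_{uu}$ per unit proper time. The second term of Eq. (12) then has $h_{uu}=-4mx^2(1-4Mx)z+O(z^2)$ and $h_{un}=O(z^2)$, so that
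$$\Xi=-2mEx^2(1-4Mx).\tag{15}$$
The jump also leaves a finite term $4mMEx^4$ in $\delta\mathcal K^R$ (Appendix C). It gives $\rho=-2mE/3$, and adds $\frac43mMEx^3$ to $\mathcal A$. Both contributions are exact in $E$.

*The tail of $W$.* Put $v=0$ at the event under study. Along the past worldline, up to relative errors $O(E^{-2})$,
$$\bar r-r=2E^2|\bar v|,\qquad \bar\beta^3d\bar v=4E\bar x\,d\bar x.\tag{16}$$
Cut $V$ smoothly at a fixed delay, a small fraction of $M$. Longer delays involve only sources with $\bar\beta^3\simeq(E|\bar v|)^{-3}$, which vary on scales independent of $E$. They contribute $O(E^{-3})$ to $W_t$ and its derivatives.

For shorter delays, Eq. (16) shows that the three terms of $V$ in Eq. (14) contribute $O(E)$, $O(E^{-1})$ and $O(E^{-3}\ln E)$. A derivative in $r$ preserves these orders, and a derivative in $v$ raises them by at most $E^2$. At the body, therefore,
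$$\partial_vW_t=-64mME^3x^3+O(E),\qquad \partial_rW_t=-\tfrac{20}3mMEx^3+O(E^{-1}).$$
By Eq. (10), these give $\Xi=\frac{14}3mMEx^3+O(E^{-1})$.

Since $\partial_r^2W=x^3\partial_x^2(xW)$ and $V_0$ is linear in $x$, the curvature starts with $V_1$:
$$\partial_r^2W_t=\frac{mx^2}{2E}\int_0^x\zeta\,\partial_x^2V_1\,d\zeta,\qquad \rho=\frac mE\Big(-\frac c{24}+\frac{109}{420}Mx\Big),\tag{17}$$
up to $O(E^{-3}\ln E)$. Each proper-time derivative raises the order by at most $E$, and $\ddot x=2E^2x^3+O(1)$. The contribution to $\mathcal A$ is $\frac{109}{210}mMEx^3+O(E^{-1}\ln E)$.

*The tail of $Y$.* The source $1/\bar\beta$ of $Y$ grows in the past, so the preceding estimate does not apply. We integrate Eq. (11) instead, starting from the approximations
$$\hat K=\frac{2m\bar\beta\bar x}{\zeta},\qquad \hat Y=\frac{2mx\bar x}{\bar b\,\zeta}=Y_0-Z,\qquad Z=\frac{4mx(x+\bar x)}{\bar\beta}.$$
Using $\partial_v\bar x=(\bar\beta^2-\bar P)/2$ and $\partial_v\bar b=M\bar b\bar x^2$, one verifies the exact identities
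$$\begin{aligned}D\hat K-\partial_rW_0&=m\bar\beta\bar x\,[1-2M(x+2\bar x)],\\ (D+2Mx^2)\hat Y-\partial_r\hat K&=2mMx\bar x(2x+\bar x)/\bar b,\\ \partial_vZ&=-4m\bar px^2-2mMx\bar x(x+\bar x)/\bar b.\end{aligned}\tag{18}$$
The errors $e_1=\partial_r(K^--\hat K)$ and $e_2=Y^--\hat Y$ thus obey
$$(D+Mx^2)e_1=\partial_r^2W_t-2mMx^2\bar\beta\bar x,\qquad (D+2Mx^2)e_2=e_1-\frac{2mM}{\bar b}x\bar x(2x+\bar x).$$

These are damped equations along the outgoing ray that reaches the body from $v=-\infty$, where the fields vanish. On this ray, the radius stays between $2M$ and its final value. Moreover, $\partial_r^2W_t=O(\bar x/E)+O(E^{-3})$, and the damped integral of $\bar x/E$ is $O(E^{-3}\ln E)$.

The first equation then gives $e_1=-2mMx^2\bar x/E+O(E^{-3}\ln E)$. The second, with its $r$-derivative, shows that $e_2$ and $\partial_re_2$ are $O(E^{-3}\ln E)$. Reading $\partial_ve_2$ from that equation, we find $-8mMx^3/E$ at the body, to the same accuracy.

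Since $Y_t=e_2-Z$, we obtain at the body
$$\partial_vY_t=4mx^2\Big(p-\frac{Mx}E\Big)=4mx^2\Big(E-\frac1{2E}\Big),\qquad \partial_rY_t=\frac{6mx^2}E,\qquad Y_t=-\frac{4mx}E,\tag{19}$$
all up to $O(E^{-3}\ln E)$. With $b^2+f/2=E^2+O(E^{-2})$, Eq. (10) yields $\Xi=mx^2(2E^3-E)+O(E^{-1}\ln E)$.

The contributions are collected in Table I. Their sum is Eq. (6). Time reversal was used only for $r>2M$, in exact local terms that extend to the horizon by continuity.

**Table I.** Contributions to $\mathcal A$, in units of $m/r^2$.

| Origin | Independent of $M$ | Coefficient of $EM/r$ |
|---|---|---|
| Direct waves | $0$ | $0$ |
| Jump, in $\Xi$ | $-2E$ | $8$ |
| Jump, in $\rho$ | $0$ | $4/3$ |
| Tail of $W$, in $\Xi$ | $0$ | $14/3$ |
| Tail of $W$, in $\rho$ | $0$ | $109/210$ |
| Tail of $Y$, in $\Xi$ | $2E^3-E$ | $0$ |
| Total | $2E^3-3E$ | $3049/210$ |

*The RW force.* In Eq. (1), all the pieces above are $O(1)$ except
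$$\tfrac34b\,\partial_vY_t+b^2(E/2-p)\,\partial_rY_t .$$
By Eq. (19), its terms $\pm3mE^2x^2$ cancel, and $a=O(\ln E)$.

The mode-sum formula is $a=\sum_{\ell\ge0}(a_\ell-B)$, where $a_\ell$ is the two-sided mean of the mode force and $B=-mE/2r^2$; see Eqs. (4b) and (5) of [8]. For our $\ell=0,1$ modes, the jump conditions give $a_\ell=-m(2\ell+1)/2r^2$, which is bounded in $E$. Removing these two terms from the sum leaves $2B+O(\ln E)$, which is Eq. (7).

## V. Conclusions and perspectives

Measured by its own clock and tidal field, a slow body far from the hole falls faster than a test particle. Above the speed $c/\sqrt3$, its mass brakes the fall instead. At high energy, the braking persists down to the horizon and is given by Eq. (6). The RW self-force does not reveal this, since its radiative part stays inward. Iterating the force along osculating geodesics, as in [1], changes the motion only at order $m^2$ and leaves these conclusions intact.

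We have not found a closed form for the strong-field stage of a fall from rest. There, Eq. (5) expresses $\mathcal A$ through the RW modes used in [1,8,9], and Eqs. (6), (8) and (9) provide limits against which a numerical evaluation could be tested. Such an evaluation would tell whether the weakening seen in Eq. (9) becomes a reversal before the horizon.

## Appendix A. The multipole formula

Let $\Lambda=\ell(\ell+1)$ and $N=\Lambda(\Lambda-2)$. For a radial source, Eqs. (4.13), (4.14) and (4.16) of Martel and Poisson [18] give $h^a{}_a=0$ and
$$\begin{aligned}&DK=\partial_rW,\qquad \partial_rK=(D+2Mx^2)Y,\\ &(D-Mx^2)D(rK)=(\tfrac12\Lambda x+\partial_v)W-2m(2\ell+1)\,xb^2\,\delta(z),\\ &\partial_r^2(rK)=(\tfrac12\Lambda x-\partial_v)Y-\tfrac12m(2\ell+1)\,xb^{-2}\,\delta(z).\end{aligned}\tag{A1}$$
The first line is $\nabla^bh_{ab}=\nabla_aK$. Thus $\delta\mathcal K=\frac12\nabla^a\nabla^bh_{ab}=\frac12\Box K=\partial_rDK$, and Eq. (11) follows.

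Eliminating $K$ and summing over all $\ell$, we get
$$\begin{aligned}(\Box_4-4x\partial_v-4Mx^2\partial_r)W&=-16\pi m\!\int\! b^2\,\delta_4\,d\tau,\\ (\Box_4+4x\partial_v+4Mx^2\partial_r)Y&=-4\pi m\!\int\! b^{-2}\,\delta_4\,d\tau,\end{aligned}\tag{A2}$$
where $\Box_4$ is the scalar wave operator and $\delta_4$ the invariant delta function. These are forms of the Bardeen-Press equations [19]. The two operators are mutually adjoint.

Put $w=xW$, and let primes denote $\partial_x$. The vacuum mode equation and its derivative read
$$(2D+P')w'=-(\Lambda-2+6Mx)w,\qquad 2Dw''=-(\Lambda-6Mx)w'-6Mw.\tag{A3}$$
Applying $2D+P'$ to the second and using the first gives
$$(2D+P')\,2Dw''=(N-12M\partial_v)w,$$
a factorisation of the kind found by Chandrasekhar [20].

Linearising the Hessian of $R$, with $\rho=-w''/6Mx$, we then have
$$T(D,D)=(D-Mx^2)D\rho-\tfrac12\partial_vW=-\frac{(2D+P')2Dw''}{24Mx}-\tfrac12\partial_vW=-\frac{NW}{24M}.$$
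Time reversal gives the other component, so $T_{ab}=-Nh_{ab}/24M$.

By Eq. (3), $S+NK/24M$ is constant for every vacuum mode. It is also a local expression in the Zerilli function. The Cauchy data of that function can be made to vanish near one point while being kept near another, so the constant is zero.

Off the worldline, the physical modes $\ell=0,1$ consist of a change of mass and a gauge transformation, and have $T_{ab}=S=0$. With the regularisation of Sec. IV, which does not require large $E$, this proves Eq. (5).

Finally, by Eqs. (A1) and (A2), the Taylor coefficients of the jumps of $W$, $Y$ and $K$ at the worldline are $2\ell+1$ times polynomials in $\Lambda$. Identities that hold for all $\ell\ge2$ therefore hold for $\ell=0,1$, where $N=0$. The low modes adopted in Sec. IV thus satisfy Eq. (11) and have $T_{ab}=S=0$, to all orders in $z$.

## Appendix B. The Green function on the axis

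We follow the Hadamard-WKB strategy of Anderson and Hu [21], but expand about a light ray of finite length rather than about a point. Ahead of the body, Eq. (A2) gives
$$W_\ell=\frac m{2x}(2\ell+1)\int_{-\infty}^v\bar\beta^3g_\ell\,d\bar v,$$
where $g_\ell(\Delta;x,\bar x)$ is the Green function of Eq. (A3), normalised to $1$ at $\Delta=0$. Write its Laplace transform in $\Delta$ as $G/s$. Small delays correspond to large $s$.

Put $\epsilon=1/2s$ and $q=\epsilon(\Lambda-1)$. Then $\sigma=w'/w$ obeys
$$\sigma+q=\epsilon\,[P(\sigma^2+\sigma')-P'\sigma+P''/2].$$
The ingoing branch is $\sigma=-q+\epsilon\sigma_1+\epsilon^2\sigma_2+\dots$, with
$$\sigma_1=Pq^2+P'q+\tfrac12P'',\qquad \sigma_2=-2P^2q^3-2PP'q^2-P'^2q+\tfrac12(PP'''-P'P'').$$
The other branch is $\sigma_+=1/(\epsilon P)+q+2P'/P+\dots$. Dividing by the Wronskian gives
$$G=\frac{\exp\int_{\bar x}^x\sigma\,dx}{\epsilon\bar P(\bar\sigma_+-\bar\sigma)}=\frac{\exp\int_{\bar x}^x\sigma\,dx}{1+2\epsilon(\bar Pq+\bar P')+O(\epsilon^2)} .$$

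By the Euler-Maclaurin formula,
$$\frac1s\sum_{\ell\ge0}(2\ell+1)G=2\Big[\int_0^\infty G\,dq+\frac43\epsilon\,G|_{q=0}+{\rm const}\times\epsilon^2\zeta+O(\epsilon^3)\Big]=2\Big[\frac1\zeta+\epsilon V_0+\epsilon^2V_1+\dots\Big].$$
The inverse transform is $2\delta(\Delta)/\zeta+V_0+\frac12V_1\Delta+\dots$. This gives Eq. (13) for $W$. The formulae for $Y$ follow by adjointness.

Write $P(x)=\sum_jP_j\zeta^j$, so that $P_2=1-6M\bar x$ and $P_3=-2M$, and put $y=q\zeta$. The term of order $\epsilon$ in $G$ is $e^{-y}\sum_jP_j\zeta^{j-1}\alpha_j$, with
$$\alpha_0=y^2-2y,\qquad \alpha_1=\tfrac12y^2+y-2,\qquad \alpha_2=\tfrac13y^2+y+1,\qquad \alpha_3=\tfrac14y^2+y+\tfrac32 .$$
The averages $\langle\alpha_j\rangle=\int_0^\infty e^{-y}\alpha_j\,dy$ are $0$, $0$, $8/3$ and $3$. Thus $V_0=\frac83P_2+3P_3\zeta+\frac43$, as stated in Eq. (14).

At order $\epsilon^2$, a product $P_iP_j$ multiplies $\zeta^{i+j-3}$ after integration over $q$. Negative powers of $\zeta$ cancel, because the Hadamard tail is smooth. The $\epsilon^2$ term of the Wronskian yields only such powers. Hence only $P_2P_3\zeta^2$ and $P_3^2\zeta^3$ survive two $x$-derivatives. Their coefficients are
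$$\big\langle\alpha_2\alpha_3-\tfrac23y^3-2y^2-3y-2\big\rangle=13-13=0,$$
$$\big\langle\tfrac12\alpha_3^2-\tfrac27y^3-y^2-\tfrac95y-\tfrac32\big\rangle=\tfrac{53}8-\tfrac{491}{70}=-\tfrac{109}{280}.$$
Since $\partial_x^2(P_3^2\zeta^3)=24M^2\zeta$, we obtain the term $-\frac{327}{35}M^2\zeta$ of Eq. (14).

The Euler-Maclaurin term and the modes $\ell=0,1$ affect $\partial_x^2V_1$ only through $P_3\zeta^2\alpha_3(0)$, which gives a numerical multiple of $M$. These two modes contribute $1+3=4$ to $V_0$.

## Appendix C. The jump of the curvature

Let $\mathcal L=(D+Mx^2)(D+2Mx^2)$, so that $\delta\mathcal K=\mathcal LY$. The time reverse of $\partial_r^2W_0=2m/\lambda^3$ is $\mathcal LY_0^+=2m/\lambda^3$. Therefore
$$\delta\mathcal K^+-\delta\mathcal K^-=\Big(\frac{2m}{\lambda^3}\Big)^{\!+}-\Big(\frac{2m}{\lambda^3}\Big)^{\!-}-C,$$
where
$$C=(\mathcal L\hat Y-\partial_r^2W_0)+\mathcal LZ+\mathcal L\int_{\bar v(\tau_+)}^v\frac{2mx^3\tilde V}{\bar\beta}\,d\bar v .$$
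The lower limit of the integral is constant along $D$. We evaluate the three terms at the body with Eqs. (14) and (18) and with $\partial_v\bar\beta^{-1}=-\bar p-M\bar x/2\bar b$.

Each term has the form $c_1(x)\,b+c_2(x)/b$. The coefficients of $b$ are, in order,
$$20mMx^4,\qquad 8mx^3(1-6Mx),\qquad -2mx^3(4-10Mx),$$
and their sum is $-8mMx^4$.

The jump conditions are invariant under time reversal, which sends $b$ to $f/4b$. This fixes the coefficient of $1/b$, and
$$C=-8mMx^4\Big(b+\frac f{4b}\Big)=-8mMEx^4 .$$
Thus $\delta\mathcal K^R$ is the sum of the mean of $2m/\lambda^3$, of $\partial_r^2W_t$, and of $-C/2=4mMEx^4$, as used in Sec. IV.
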